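# A short proof of the density theorem for epsilon multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Roy and Trivedi constructed density functions for the powers, the saturated powers and the epsilon multiplicity of a homogeneous ideal. We prove their theorem in full, over any field. The proof does not use vector partition functions, Newton–Okounkov bodies, Fujita approximation, or the theorems that the volume of a divisor is a limit, is log-concave and is differentiable. The main observation is that the density function of a family of saturated ideals is convex and has a concave root, and such a function has no corners where it is positive. This also proves a conjecture of Das and Truong.

## 1. Introduction

### 1.1. The theorem

Let $k$ be any field and $A$ a standard graded $k$-algebra with homogeneous maximal ideal $\mathfrak m$, dimension $d$ and multiplicity $e$. Put $r=d-1$, so that $\dim_k A_m\sim e\,m^r/r!$. Except in Section 4, **$A$ is a domain and $d\ge 2$**. Write $V=\operatorname{Proj}A$ and $\widetilde J=J:\mathfrak m^\infty$. An ideal $J$ is *saturated* if $\widetilde J=J$.

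A *graded family* is a sequence $J_\bullet$ of nonzero homogeneous ideals with $J_0=A$ and $J_nJ_{n'}\subseteq J_{n+n'}$. Its *density function* is
$$
f_{J_\bullet}(x)=\limsup_{n\to\infty}\frac{h(\lfloor xn\rfloor,n)}{n^r/d!}\quad(x\in\mathbb R),\qquad\text{where } h(m,n)=\dim_k (J_n)_m .
$$
We say that $f_{J_\bullet}$ *is a limit* at $x$ if this sequence converges.

Let $0\ne I\subsetneq A$ be a homogeneous ideal, minimally generated in degrees $d_1<\dots<d_l$, and put $d_{l+1}=\infty$. Let $f$ and $g$ be the density functions of $(I^n)$ and $(\widetilde{I^n})$. Let $\pi:X\to V$ be the blow-up of the ideal sheaf $\mathcal I$ of $I$, with $\mathcal I\mathcal O_X=\mathcal O_X(-E)$, and let $H$ be the pullback of a hyperplane section. Let $\alpha_I$ and $\beta_I$ be the least $x\ge0$ for which $xH-E$ is pseudoeffective, respectively nef.

**Main Theorem** (Das–Roy–Trivedi [DRT, Theorems 1.1–1.3]).

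**(A) Powers.**

1. $f$ is a limit everywhere, and is continuous except possibly at $d_1$.
2. $f(x)=0$ for $x<d_1$. There are nonzero $\mathbf p_j\in\mathbb Q[x]$ of degree at most $r$ with $f(x)=\mathbf p_j(x)$ for $d_j\le x\le d_{j+1}$, $x\neq d_1$. Moreover $\deg\mathbf p_l=r$.
3. $\int_0^Mf=\lim_n d!\,n^{-d}\sum_{m=0}^{Mn}\dim_k(I^n)_m$ for every integer $M>0$.

**(B) Saturated powers.**

1. $g$ is a limit everywhere, is continuous, and is $C^1$ except possibly at $\alpha_I$. Moreover $g(x)=d\cdot\operatorname{vol}_X(xH-E)$ for $x\geq 0$.
2. $g(x)=0$ for $x\le\alpha_I$.
3. For $x\ge\beta_I$,
$$g(x)=d\,(xH-E)^r=\sum_{i=0}^r(-1)^i\frac{d!}{(r-i)!\,i!}(H^{r-i}\cdot E^i)\,x^{r-i}.$$
4. $g(y)^{1/r}\ge g(x)^{1/r}+(y-x)(de)^{1/r}$ for $y\ge x\ge\alpha_I$.
5. $\int_0^Mg=\lim_n d!\,n^{-d}\sum_{m=0}^{Mn}\dim_k(\widetilde{I^n})_m$ for every integer $M>0$.

**(C) Epsilon multiplicity.**

1. The limit $f_\varepsilon(x)=\lim_n d!\,n^{-r}\dim_kH^0_{\mathfrak m}(A/I^n)_{\lfloor xn\rfloor}$ exists for all $x$, and $f_\varepsilon=g-f$.
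2. $f_\varepsilon$ is continuous except possibly at $d_1$, and is $C^1$ outside $\{\alpha_I,d_1,\dots,d_l\}$.
3. The support of $f_\varepsilon$ lies in $[\alpha_I,d_l]$.
4. The limit $\varepsilon(I)=\lim_n d!\,n^{-d}\,\ell_A(H^0_{\mathfrak m}(A/I^n))$ exists and equals $\int_0^\infty f_\varepsilon$.

We also prove the more general form of (A1) and (A2) for Noetherian filtrations in rings that need not be domains [DRT, Theorem 4.4]. It is Theorem 7 below.

### 1.2. Earlier proofs

In [DRT], part (A) is derived from Sturmfels' theorem on vector partition functions [St]. This requires comparing the constituents of a quasi-polynomial and analysing translated cones near their walls. Part (B) is derived from three substantial theorems about the volume of a divisor: it is a limit [LM, C1], it is log-concave [LM], and it is $C^1$ on the big cone [BFJ, LM, C2].

Das and Truong [DT, Theorem 3.4] treat arbitrary filtrations over an algebraically closed field. They obtain the limit away from one point, and log-concavity, from the Kaveh–Khovanskii theory of Newton–Okounkov bodies [KK]. For piecewise polynomiality they rely on [DRT]. For the differentiability of $g$ they use generic initial ideals when $A$ is a polynomial ring, and [BFJ, LM] for a general domain.

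They conjecture that every saturation of a filtration has a continuous density function that is $C^1$ outside a finite set [DT, Conjecture 1.1]. They prove this for polynomial rings, for saturations of Noetherian filtrations, and for $d=2$.

### 1.3. What is new

We replace these tools by three short arguments, each proved in full.

* **Limits and concavity (§2).** A Brunn–Minkowski inequality holds exactly for finite-dimensional subspaces of $A$, before any limit is taken. Fekete's lemma then gives the limit, the concavity and the inequality (B4) together.
* **Differentiability (§3).** For saturated ideals the density function is also convex. Comparing one-sided derivatives shows that it is $C^1$.
* **Polynomiality (§4).** One partial fraction expansion suffices, and only one residue class has to be examined.

The second argument gives a new result. *For every graded family of saturated ideals, the density function is a limit everywhere, is convex on $\mathbb R$, and is $C^1$ except at no more than one point* (Theorem 5). This proves the Das–Truong conjecture.

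We use only textbook material: Hilbert series, the syzygy theorem, extension of valuations, basic sheaf and local cohomology, and elementary real analysis. Standard facts about divisors enter only in §5, to express the results in terms of $\operatorname{vol}_X$, $\alpha_I$ and $\beta_I$.

Several ingredients are old. Combining valuations with the Brunn–Minkowski inequality is Okounkov's idea [O], and Cutkosky [C1] counts values with multiplicity to treat arbitrary fields. Lemma 1 is a case of the Borell–Brascamp–Lieb inequality, proved by the Hadwiger–Ohmann cut (see [G]). Thickening lattice points to cubes is standard in discrete Brunn–Minkowski theory [IYZ]. Lemma 4 is a familiar hyperplane section argument. Partial fractions are a classical tool for partition functions (see [B]). Lemma 8 follows the method of [CHT, K].

## 2. Limits and concavity

A *step function* on $\mathbb R^r$ is a nonzero function that is a positive combination of the indicator functions of finitely many disjoint boxes $\prod_i[s_i,t_i)$.

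**Lemma 1.** *Let $\varphi,\psi$ be step functions and let $\chi\ge0$ be integrable. Suppose that $\chi(x+y)\ge\max\{\varphi(x),\psi(y)\}$ whenever $\varphi(x)\psi(y)>0$. Then*
$$\textstyle\int\chi\ \ge\ B:=\Big(\big(\int\varphi\big)^{1/r}+\big(\int\psi\big)^{1/r}\Big)^r.$$

*Proof.* We induct on the total number of boxes. Suppose that $\varphi$ and $\psi$ have one box each, with side lengths $a_i$ and $b_i$, and let $M$ be the larger of their heights. Then $\int\chi\ge M\prod(a_i+b_i)$. This is at least $B$, because the AM–GM inequality gives
$$\prod_i\Big(\frac{a_i}{a_i+b_i}\Big)^{1/r}+\prod_i\Big(\frac{b_i}{a_i+b_i}\Big)^{1/r}\le1 .$$

Otherwise we may assume that $\varphi$ has at least two boxes. Some hyperplane $x_i=s$ separates two of them. It cuts $\varphi$ into two step functions, each with fewer boxes, carrying fractions $\theta$ and $1-\theta$ of $\int\varphi$. Choose $t$ so that $x_i=t$ cuts $\psi$ in the same proportions. Induction, applied to the two lower parts and to the two upper parts, gives
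$$\int_{x_i<s+t}\chi\ge\theta B,\qquad \int_{x_i\ge s+t}\chi\ge(1-\theta)B.$$
Add these inequalities. ∎

A product of subspaces means the $k$-span of the products of their elements.

**Proposition 2.** *There is an integer $c\ge0$, depending only on $A$, such that all nonzero subspaces $U\subseteq A_m$ and $W\subseteq A_{m'}$ satisfy*
$$(\dim UWA_c)^{1/r}\ge(\dim U)^{1/r}+(\dim W)^{1/r}.$$

*Proof.* The function field $K$ of $V$ is a finite extension of a rational function field $k(t_1,\dots,t_r)$. Extend the lexicographic monomial valuation of $k(t_1,\dots,t_r)$ to a valuation $v$ of $K$. Its value group is torsion-free and contains $\mathbb Z^r$ with finite index. We may therefore identify the value group with $\mathbb Z^r$, suitably ordered.

Choose one element of $K$ of each value in $\{0,1\}^r$, and write these $2^r$ elements over a common denominator $b\in A_c$. This defines $c$. The subspace $C=b^{-1}A_c\subset K$ contains all the chosen elements. Dividing $U$ and $W$ by nonzero forms of degrees $m$ and $m'$, we may regard them as subspaces of $K$. We must then bound $\dim UWC$.

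For a finite-dimensional subspace $L\subset K$ and $\gamma\in\mathbb Z^r$, put
$$\mu_L(\gamma)=\dim_k\frac{\{a\in L:v(a)\ge\gamma\}}{\{a\in L:v(a)>\gamma\}}.$$
Then $\sum_\gamma\mu_L(\gamma)=\dim L$. If $a\neq0$ and $aL\subseteq L'$, multiplication by $a$ shows that $\mu_{L'}(\gamma+v(a))\ge\mu_L(\gamma)$.

Suppose that $\mu_U(\gamma)>0$ and $\mu_W(\gamma')>0$, and let $\eta\in\{0,1\}^r$. Then $WC$ contains an element of value $\gamma'+\eta$, and $UC$ contains one of value $\gamma+\eta$. Hence
$$\mu_{UWC}(\gamma+\gamma'+\eta)\ge\max\{\mu_U(\gamma),\mu_W(\gamma')\}.$$
With floors taken coordinatewise, $\lfloor x+y\rfloor-\lfloor x\rfloor-\lfloor y\rfloor\in\{0,1\}^r$ for all $x,y\in\mathbb R^r$. So Lemma 1 applies to the functions $\mu_U(\lfloor x\rfloor)$, $\mu_W(\lfloor x\rfloor)$ and $\mu_{UWC}(\lfloor x\rfloor)$. Their integrals are the three dimensions. ∎

For a graded family $J_\bullet$, the least degree $\operatorname{indeg}J_n$ of a nonzero form in $J_n$ is subadditive in $n$. By Fekete's lemma, the limit
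$$\alpha=\lim_n\frac{\operatorname{indeg}J_n}{n}$$
exists.

**Theorem 3.** *Let $J_\bullet$ be a graded family and $F=f_{J_\bullet}$.*

1. *If $m_n$ are integers with $m_n/n\to x\ne\alpha$, then $d!\,h(m_n,n)/n^r\to F(x)$.*
2. *$F=0$ on $(-\infty,\alpha)$. On $(\alpha,\infty)$, the function $F^{1/r}$ is positive and concave.*
3. *$F(y)^{1/r}\ge F(x)^{1/r}+(y-x)(de)^{1/r}$ for $y\geq x>\alpha$.*

*Proof.* If $m_n/n\to x<\alpha$, then $h(m_n,n)=0$ for large $n$. So only $x>\alpha$ needs an argument.

Put $u(m,n)=(d!\,h(m-c,n))^{1/r}$. It is nondecreasing in $m$, and $u(m,n)\le u(m,0)\sim(de)^{1/r}m$. Proposition 2 gives
$$u(m+m',n+n')\ge u(m,n)+u(m',n')\tag{1}$$
whenever both terms on the right are positive.

For $x>\alpha$, the sequence $u(\lfloor xn\rfloor,n)$ is positive for large $n$, and hence superadditive for large indices. By Fekete's lemma,
$$\phi(x)=\lim_n u(\lfloor xn\rfloor,n)/n$$
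exists and lies in $(0,\infty)$. For $y>x>\alpha$ and large $n$, (1) also gives
$$
\begin{aligned}
u(\lfloor (x+y)n\rfloor,2n)&\ge u(\lfloor xn\rfloor,n)+u(\lfloor yn\rfloor,n),\\
u(\lfloor yn\rfloor,n)&\ge u(\lfloor xn\rfloor,n)+u(\lfloor (y-x)n\rfloor,0).
\end{aligned}
$$
By the first inequality, $\phi$ is midpoint concave. Being monotone, it is therefore concave and continuous on $(\alpha,\infty)$. By the second, $\phi(y)\ge\phi(x)+(y-x)(de)^{1/r}$.

Finally, let $m_n/n\to x$ and $\alpha<x'<x<x''$. For large $n$ we have $\lfloor x'n\rfloor\le m_n+c\le\lfloor x''n\rfloor$. Since $\phi$ is continuous, it follows that $u(m_n+c,n)/n\to\phi(x)$. Thus $F=\phi^r$ on $(\alpha,\infty)$, and all three assertions follow. ∎

## 3. Convexity and differentiability

**Lemma 4.** *For a coherent sheaf $\mathcal F$ on a projective space over $k$, the function $m\mapsto h^0(\mathcal F(m))$ is convex on $\mathbb Z$.*

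*Proof.* We may extend $k$ to an infinite field. Choose a linear form $z$ that vanishes at no associated point of $\mathcal F$. It gives an exact sequence
$$0\to\mathcal F(-1)\xrightarrow{z}\mathcal F\to\mathcal G\to0.$$
Thus $h^0(\mathcal F(m))-h^0(\mathcal F(m-1))=\dim T_m$, where $T_m$ is the image of $H^0(\mathcal F(m))$ in $H^0(\mathcal G(m))$. A linear form that vanishes at no associated point of $\mathcal G$ multiplies $T_m$ injectively into $T_{m+1}$. So the first differences are nondecreasing. ∎

Fix $m_0$ such that $A_m=H^0(V,\mathcal O_V(m))$ for all $m\ge m_0$. Let $J$ be any homogeneous ideal, with sheaf $\mathcal J$. A form of degree $m$ is a section of $\mathcal J(m)$ exactly when it lies in $\widetilde J$. So $H^0(\mathcal J(m))=\widetilde J_m$ for $m\ge m_0$. For $m<m_0$, both spaces embed in $A_{m_0}$, by multiplication with a nonzero form. Hence
$$h^0(\mathcal J(m))=\dim_k\widetilde J_m+O(1),\quad\text{uniformly in $J$ and $m\in\mathbb Z$.}\tag{2}$$

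**Theorem 5.** *Let $J_\bullet$ be a graded family of saturated ideals. Then $F=f_{J_\bullet}$ is a limit everywhere, is convex and continuous on $\mathbb R$, and is $C^1$ on $\mathbb R\setminus\{\alpha\}$.*

*Proof.* Define $G_n:\mathbb R\to\mathbb R$ by linear interpolation of the values
$$G_n(m/n)=d!\,h^0(\mathcal J_n(m))/n^r\qquad(m\in\mathbb Z).$$
Each $G_n$ is convex by Lemma 4. So $G=\limsup G_n$ is convex. It is finite everywhere by (2), and hence continuous.

By (2) and Theorem 3(1), $G=F$ away from $\alpha$. Since $F$ vanishes to the left of $\alpha$, we get $G(\alpha)=0$, and so $F(x)\to0$ as $x\downarrow\alpha$. As $F$ is nondecreasing and nonnegative, $F(\alpha)=0$. A nonnegative sequence with upper limit $0$ converges, so $F$ is a limit at $\alpha$ too. Thus $F=G$ is convex and continuous on $\mathbb R$.

Let $x>\alpha$. Convexity of $F$ gives $F'_-(x)\le F'_+(x)$. On the other hand, $\phi=F^{1/r}$ is concave near $x$ and $F'_\pm=r\phi^{r-1}\phi'_\pm$, so $F'_-(x)\ge F'_+(x)$. Hence $F$ is differentiable on $(\alpha,\infty)$, and a differentiable convex function is $C^1$. On $(-\infty,\alpha)$ we have $F=0$. ∎

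**Corollary 6** ([DT, Conjecture 1.1]). *Let $I_\bullet$ be a graded family and $\mathfrak a\subseteq\mathfrak m$ a homogeneous ideal. The density function of $(I_n:\mathfrak a^\infty)$ is continuous on $\mathbb R$, and is $C^1$ except at no more than one point.*

*Proof.* The ideals $I_n:\mathfrak a^\infty$ form a graded family. They are saturated because $\mathfrak a\subseteq\mathfrak m$. ∎

## 4. Polynomiality

This section is independent of §§2–3. Here $A$ is any standard graded $k$-algebra of dimension $d\ge1$. Elements of $(J_n)_mt^n$ have bidegree $(m,n)$.

**Theorem 7.** *Let $A=J_0\supsetneq J_1\supseteq J_2\supseteq\cdots$ be a graded family. Suppose that $R=\bigoplus J_nt^n$ is generated over $A$ by finitely many elements $y_i$ of bidegrees $(a_i,b_i)$ with $b_i\ge1$. Let $\delta_1<\dots<\delta_l$ be the distinct ratios $a_i/b_i$, and put $\delta_{l+1}=\infty$. Suppose that $R$ has a nonzerodivisor of some bidegree $(a,b)$ with $b\geq1$ and $a/b=\delta_1$.*

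*Then $F=f_{J_\bullet}$ is a limit, and is continuous, at every $x\ne\delta_1$. It vanishes for $x<\delta_1$. On $(\delta_j,\delta_{j+1})$ it equals a nonzero polynomial $\mathbf p_j\in\mathbb Q[x]$ of degree at most $r$, and $\deg\mathbf p_l=r$.*

*Proof.* We have $h(m,n)=0$ for $m<\delta_1n$, which settles the case $x<\delta_1$. The hypothesis gives a nonzerodivisor of $A$ in $\mathfrak m$, so after extending $k$ there is a linear one. Thus $h(m,n)$ is nondecreasing in $m$. It is nonincreasing in $n$ because the ideals decrease.

*Step 1: partial fractions.* Let $q$ be the least common multiple of the $b_i$. Then $\bigoplus_nJ_{qn}t^{qn}$ is a finite module over the $A$-algebra generated by the elements $y_i^{q/b_i}$, each of which has bidegree $(q\delta_j,q)$ for some $j$. By the Hilbert–Serre theorem,
$$\sum_{m,n}h(m,qn)s^mt^n=\frac{Q(s,t)}{(1-s)^N\prod_{j=1}^l(1-s^{q\delta_j}t)^N}$$
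for some $N\geq 1$ and $Q\in\mathbb Z[s,t]$.

Let $p\ge1$ be a common multiple of the nonzero differences $q\delta_i-q\delta_j$. The elements $s^{q\delta_j}$ and their pairwise differences are units in
$$\Lambda=\mathbb Q[s,s^{-1},(1-s^p)^{-1}]\subset\mathbb Q((s)).$$
So we can expand in partial fractions in $t$ over $\Lambda$. The result is a polynomial in $t$ plus terms $\rho_{ij}(s)/(1-s^{q\delta_j}t)^{i+1}$ with $\rho_{ij}\in\Lambda$. Write $[s^w]\rho$ for the coefficient of $s^w$ in $\rho$. For all large $n$ divisible by $q$, and all $m$, we obtain
$$h(m,n)=\sum_{j=1}^l\sum_{i=0}^{N-1}\binom{n/q+i}{i}\,[s^{m-\delta_jn}]\rho_{ij}.\tag{3}$$

For $\rho\in\Lambda$, the coefficient $[s^w]\rho$ vanishes for $w\ll0$. By the binomial series, it is a rational polynomial in $w$ for large $w$ divisible by $p$. Hence there are a constant $C$ and polynomials $P_j\in\mathbb Q[m,n]$ with
$$h(m,n)=P_j(m,n)\quad\text{for } m,n\in pq\mathbb Z,\ \ n\ge C,\ \ \delta_jn+C\le m\le\delta_{j+1}n-C.\tag{4}$$
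Indeed, in this range the terms of (3) belonging to $\delta_1,\dots,\delta_j$ are polynomials, and the others vanish.

*Step 2: the open intervals.* Since $0\le h(m,n)\le\dim A_m$, (4) gives $P_j(xn,n)=O(n^r)$ for every rational $x\in(\delta_j,\delta_{j+1})$. So $\deg P_j\le r$. Let $\mathbf p_j(x)$ be $d!$ times the degree $r$ part of $P_j$, evaluated at $(x,1)$.

Let $n\to\infty$ and $m/n\to x\in(\delta_j,\delta_{j+1})$. Let superscripts $-$ and $+$ denote rounding down and up to multiples of $pq$. Monotonicity and (4) give, eventually,
$$P_j(m^-,n^+)\le h(m,n)\le P_j(m^+,n^-).$$
Therefore $d!\,h(m,n)/n^r\to\mathbf p_j(x)$.

*Step 3: the endpoints.* Multiplication by powers of the nonzerodivisor gives
$$h(m,n)\le h(m+ia,n+ib)\qquad(i\ge0).\tag{5}$$
Let $\delta_1<x<y$, with neither $x$ nor $y$ among the $\delta_j$, and put $\lambda=(y-\delta_1)/(x-\delta_1)$. In (5) take $m=\lfloor yn\rfloor$ and $i=\lfloor(\lambda-1)n/b\rfloor$. Then $(n+ib)/n\to\lambda$ and $(m+ia)/(n+ib)\to x$. By Step 2 and monotonicity,
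$$F(x)\le F(y)\le\lambda^rF(x).$$
For $j\ge2$, let $x\uparrow\delta_j$ and $y\downarrow\delta_j$. Then $\lambda\to1$, so $\mathbf p_{j-1}(\delta_j)=\mathbf p_j(\delta_j)$. Since $h$ is monotone in $m$, the function $F$ is a limit at $\delta_j$ and takes this common value there.

Finally, (5) with $n=0$ gives $F(x)\ge de\,(x-\delta_1)^r$ for $x>\delta_1$. So every $\mathbf p_j$ is nonzero, and $\deg\mathbf p_l=r$. ∎

## 5. Proof of the Main Theorem

We return to the setting of §1.1.

### Part (A)

Apply Theorem 7 to $J_n=I^n$, with $\delta_j=d_j$. This proves (A1) and (A2), except for the existence of the limit at $d_1$. There, $(I^n)_{d_1n}=(I_{d_1})^n$ is the degree $n$ part of a standard graded algebra. Its dimension is eventually a polynomial in $n$ and is $O(n^r)$. So the limit exists.

For any graded family, the functions $x\mapsto d!\,h(\lfloor xn\rfloor,n)/n^r$ are uniformly bounded on $[0,M]$. Their integrals over $[0,M]$ equal
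$$d!\,n^{-d}\sum_{m=0}^{Mn}h(m,n)+O(1/n).$$
If they converge pointwise, the bounded convergence theorem gives the integral formula. This proves (A3).

### Part (B)

The ideals $\widetilde{I^n}$ form a graded family of saturated ideals. Let $\alpha$ be its constant from §2. Theorems 3 and 5 give the first sentence of (B1), as well as (B2) and (B4), with $\alpha$ in place of $\alpha_I$. Here (B4) extends to $x=\alpha$ by continuity. Assertion (B5) follows as (A3) did.

It remains to translate into the language of divisors. Recall that
$$\operatorname{vol}_X(D)=\limsup_n r!\,h^0(X,nD)/n^r$$
for a Cartier divisor $D$, and that this definition is extended to $\mathbb R$-divisors by homogeneity and continuity. We use three standard facts; see [C2, §2] for the volume and the cones over an arbitrary field.

* $\pi_*\mathcal O_X(-nE)=\mathcal I^n$ for $n\gg0$ [L, Lemma 5.4.24].
* The big classes, which are those of positive volume, form the interior of the pseudoeffective cone [L, Theorem 2.2.26].
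* $\operatorname{vol}_X(D)=D^r$ for nef $D$. This follows from Serre vanishing for ample $D$, and nef classes are limits of ample ones [L, Theorem 1.4.23].

By the first fact, the projection formula and (2),
$$h^0(X,mH-nE)=\dim_k(\widetilde{I^n})_m+O(1)\qquad(n\gg0).$$
For rational $x\geq0$, take $m=xn$ with $n$ running through the multiples of the denominator of $x$. This gives $g(x)=d\cdot\operatorname{vol}_X(xH-E)$. By continuity the same holds for real $x\geq0$.

In particular, for $x\geq0$ the class $xH-E$ is big exactly when $x>\alpha$. Hence $\alpha_I\le\alpha$. Conversely, $H$ is big because $A_m\subseteq H^0(X,mH)$. So for every $x>\alpha_I$ the class
$$xH-E=(\alpha_IH-E)+(x-\alpha_I)H$$
is big. Thus $\alpha=\alpha_I$.

Since $H$ is nef, $xH-E$ is nef for all $x\ge\beta_I$. The third fact now gives (B3).

### Part (C)

**Lemma 8.** *There is a constant $C$ such that $H^0_{\mathfrak m}(A/I^n)_m=0$ whenever $m>d_ln+C$.*

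*Proof.* Write $A$ as a quotient of a standard graded polynomial ring $P$. Then $A[It]$ is a quotient of a bigraded polynomial ring $S=P[Y_1,\dots,Y_\nu]$, where $\deg Y_i=(a_i,1)$ and $a_i\le d_l$. Take a finite bigraded free resolution of $A[It]$ over $S$. Its summands are finitely many modules $S(-a,-b)$ with $a,b\ge0$. Let $C$ be the largest $a$ that occurs.

The part of second degree $n$ is a finite free resolution of $I^n$ over $P$, and its summands $P(-a')$ satisfy $a'\le d_ln+C$. All local cohomology of $P(-a')$ at the irrelevant ideal vanishes in degrees greater than $a'$. By the long exact sequences, all $H^i_{\mathfrak m}(I^n)$ vanish in degrees greater than $d_ln+C$. Since $H^0_{\mathfrak m}(A)=0$, the module $H^0_{\mathfrak m}(A/I^n)$ embeds in $H^1_{\mathfrak m}(I^n)$. ∎

We have $H^0_{\mathfrak m}(A/I^n)=\widetilde{I^n}/I^n$, so (C1) and (C2) follow from (A) and (B).

For $x\le\alpha_I$ we have $0\le f_\varepsilon(x)\le g(x)=0$. For $x>d_l$, Lemma 8 gives $f_\varepsilon(x)=0$. This proves (C3).

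Finally, take $M=d_l+1$. By Lemma 8, for large $n$ the module $\widetilde{I^n}/I^n$ vanishes in degrees above $Mn$. Subtracting (A3) from (B5) therefore gives
$$\int_0^\infty f_\varepsilon=\int_0^M(g-f)=\lim_{n\to\infty}\frac{\ell_A(\widetilde{I^n}/I^n)}{n^d/d!}.$$
This is (C4), and the Main Theorem is proved. ∎

### Two complements

Two further statements in [DRT] follow quickly.

*Positivity of $\alpha_I$.* If $I$ is not $\mathfrak m$-primary, then $E$ is a nonzero effective divisor. For ample $L$ we have $\alpha_I(H\cdot L^{r-1})\ge E\cdot L^{r-1}>0$, so $\alpha_I>0$.

*Integral closure.* There is an $n_0$ with $I^n\subseteq(\overline I)^n\subseteq I^{n-n_0}$ for all $n\geq n_0$, and the same inclusions hold after saturation. By Theorems 3(1) and 5, $I$ and $\overline I$ have the same $g$, and the same $f$ and $f_\varepsilon$ away from $d_1$. The point $d_1$, which is included in [DRT, §6.2], has to be excluded. In $k[X,Y]$, the ideal $(X^2,Y^2)$ has $f(2)=2$, while its integral closure $(X,Y)^2$ has $f(2)=4$.
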